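\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\x{{\rm x}}
\def\s{{\rm s}}
\def\tr{\mathop{\rm tr}}
\def\eps{\varepsilon}
\def\hh{\mathfrak h}
\def\PP{{\cal P}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{A closed action principle for dissipative relativistic fluids:
From hidden strings to the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real, covariant action for a self-gravitating multi-component fluid from
which viscosity, heat conduction, diffusion and reactions follow exactly, and for which the
second law is a consequence of the field equations. The construction rests on i) a
semi-infinite string attached to each fluid element, and ii) the identification of the
string's Hamiltonian with the entropy per particle. The fields are not doubled and nothing
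is expanded about equilibrium. We show that an extension of this kind is needed, since a
local action with finitely many fields cannot be stable and also damp shear or sound waves.
We then give an algebraic condition under which the Einstein--fluid equations are causal and
locally well posed. Two examples are worked out. The first realises any stable, subluminal
equation of state with arbitrary viscosities and thermal conductivity, and is causal in a
neighbourhood of its equilibria. The second has shear and bulk viscosity, and is causal and
symmetric hyperbolic in every state, however far from equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

General relativity takes its sources from an action, but real matter is irreversible. The
tension is a practical one, because models of neutron-star mergers and heavy-ion collisions
need dissipative equations that remain consistent under violent conditions. Ideally, a single
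Lagrangian would supply the stress-energy tensor, make the entropy increase, and lead to a
causal initial-value problem. In this paper we provide such a Lagrangian.

\subsection{Motivation and scope}

Andersson and Comer \cite{AC} argued that a dissipative fluid should have an ordinary action,
provided that all of its energy is accounted for. By enlarging the functional dependence of
the matter-space volume forms they obtained terms with the structure of resistivity and
viscous stress. The second law was imposed by hand, and no specific Lagrangian was given.
The near-equilibrium limit was studied in \cite{CAC}. The most recent development
\cite{CACH} adds time derivatives of the matter-space metrics and recovers Cattaneo and
Navier--Stokes terms. There, too, the second law is an external requirement, and it is
established only for small entropy drift.

We keep the premise of \cite{AC} and put the heat bath itself in the action. The argument
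has four steps.
\begin{itemize}
\item[i)] Finitely many fields are not enough. In particular, the actions of \cite{AC,CACH}
cannot be both stable and viscously damped (Result~1).
\item[ii)] With one string per fluid element, every solution obeys an exact entropy
inequality. After a transient, it obeys a closed, local, nonlinear dissipative system
(Result~2).
\item[iii)] This system, coupled to gravity, is causal and locally well posed wherever an
explicit inequality holds (Result~3).
\item[iv)] The inequality holds near equilibrium for arbitrary transport coefficients
(Result~4), and in all states for a class of viscous fluids (Result~5).
\end{itemize}
The inputs are an energy function and a positive-definite metric on a space of internal
variables. Positivity of the metric is the requirement that exciting a string costs energy.
We work classically, and we do not derive these inputs from microphysics.

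\subsection{Some remarks on earlier work}

Other variational treatments depart from Hamilton's principle in some way. Nonconservative
and Schwinger--Keldysh actions double the fields \cite{GTS,CGL,HLR}. They include causal
models \cite{JK}, and they yield a second law within a derivative expansion \cite{GL}.
Variational thermodynamics imposes the entropy production as a nonholonomic constraint
\cite{GBY}. The relativistic theory of Peshkov et al.\ \cite{PRFD} derives its reversible
part from an action and adds the relaxation terms afterwards. Our reduced equations are
relatives of theirs.

That a string can act as a dashpot has been known since Lamb \cite{Lamb}. Figotin and
Schenker \cite{FS} used hidden strings for continuous media, and Endlich et al.\ \cite{ENPW}
coupled a fluid perturbatively to a comoving hidden sector. The closest precursor is the work
of Besharat, Radkovski and Sibiryakov \cite{BRS}, who showed that a sigma model on a half-line
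produces coordinate-dependent friction (see \cite{BLR} for field theories). We borrow that
device. In these string models the absorbed energy leaves the system, so it does not heat the
medium. Mielke, Peletier and Zimmer \cite{MPZ} do identify bath energy with entropy, but they
do so after coarse graining, for a bath at fixed temperature. The new step here is to make the
string Hamiltonian an \emph{argument of the equation of state}. The absorbed energy then raises
the temperature, exerts pressure, is conducted and gravitates, all within one action.

On the question of causality, Cordeiro et al.\ \cite{Cord} have recently delimited the causal
region of Israel--Stewart-type theories \cite{IS} with shear and bulk viscosity and no heat
flow. Large stresses can lie outside that region. First-order theories can be causal and well
posed with all three channels, but their second law holds only within the regime of validity
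of the gradient expansion \cite{BDN}. Maximum-entropy moment closures are causal where they
are defined, but describe gases \cite{BR}. Gavassino \cite{Gav} has obtained causality in all
states, with an exact second law, for bulk-viscous polytropes. Result~5 reaches this standard
with shear viscosity included and for a broad class of equations of state.

\section{Convective variational fluids and their limits}

\subsection{The matter space}

We use signature $(-+++)$ and geometric units. Following Taub and Carter \cite{Taub,Carter},
we label the worldlines of a conserved reference species by three scalars $X^A$, chosen so
that its particle three-form is $dX^1\wedge dX^2\wedge dX^3$. The map
$\psi^A_a=\nabla_aX^A$ has rank three, and its kernel is spanned by the four-velocity $u^a$.
Define
\begin{equation}
h^{AB}=g^{ab}\psi^A_a\psi^B_b\,,\qquad n=(\det h^{AB})^{1/2},\qquad
\psi^B_ae^a_A=\delta^B_A\,,\qquad u_ae^a_A=0\,.
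\end{equation}
Matter indices are moved with $h^{AB}$ and its inverse $h_{AB}$. Objects that carry only
matter indices are spacetime scalars. We write $D_A=e_A^a\nabla_a$, use a dot or $D_0$ for
$u^a\nabla_a$, and set $\dot u_A=e^a_A\dot u_a$. Then
\begin{equation}
\nabla_a(nu^a)=0\,,\qquad \nabla_b\big[n(e_A^au^b-e_A^bu^a)\big]=0\,,\qquad
\nabla_a(ne_A^a)=n\dot u_A\,.
\label{ident}
\end{equation}
The first two identities say that $dX^1\wedge dX^2\wedge dX^3$ and $dX^B\wedge dX^C$ are
closed. The third is the second contracted with $u_a$. Note that $\sqrt{-g}\,nu^a$ does not
depend on the metric.

The remaining components, labelled $\x$, include the entropy ($\x=\s$). We describe each by
an abundance $Y_\x$ and a displacement $H^A_\x$ relative to the reference flow, as Biot did
for heat \cite{Biot}:
\begin{equation}
n_\x^a=Y_\x nu^a+\nabla_b\big[nH_\x^A(e_A^au^b-e_A^bu^a)\big]=n\,(c_\x u^a+v_\x^Ae_A^a)\,.
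\label{flux}
\end{equation}
By \eqref{ident},
\begin{equation}
c_\x=Y_\x-D_AH^A_\x\,,\qquad v_\x^A=\dot H_\x^A\,,\qquad
\Gamma_\x\equiv\nabla_an^a_\x=n\dot Y_\x\,.
\label{cv}
\end{equation}
A component may be \emph{locked} to the reference flow, in which case $H^A_\x$ is omitted.
We write $s^a=n^a_\s$ and $\sigma=c_\s$.

\subsection{Why finitely many fields are not enough}
\label{nogo}

Obstructions to dissipative Lagrangians are old \cite{Bauer}. We need a version that allows
higher derivatives, degenerate kinetic terms and explicit dependence on the labels.

Consider a matter Lagrangian that is a smooth real function of the metric, finitely many
freely varied fields, and finitely many of their derivatives. Take a solution in a flat
periodic box. Call a function \emph{tame} if it and its derivatives grow more slowly than any
exponential as $t\to\infty$, and assume that the second variation of the action has tame
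coefficients. For a field perturbation $\chi$, the terms involving $\chi$ are
\begin{equation}
\frac12\int\big(\chi\cdot L\chi+\delta g\cdot O\chi\big)\,d^4x\,.
\end{equation}
Here $L$ is formally self-adjoint, and $O\chi$ is the change in $T^{ab}$ at fixed metric.
Call the solution \emph{stable} if, for every smooth $\delta g_{ab}$ of compact support, the
forced equation $L\chi_g=-\frac12O^\dagger\delta g$ has a tame solution that vanishes before
the forcing starts. This is a very weak requirement.

Suppose that the solution is stable, that $L\chi=0$, and that $\chi$ and its derivatives
decay exponentially as $t\to\infty$. Then
\begin{equation}
\frac12\int\delta g\cdot O\chi\,d^4x=-\int\chi\cdot L\chi_g\,d^4x
=\int\big(\chi_g\cdot L\chi-\chi\cdot L\chi_g\big)\,d^4x\,.
\label{green}
\end{equation}
The last integrand is the divergence of a current that is bilinear in finitely many
derivatives of $\chi$ and $\chi_g$, with tame coefficients. Its flux through a surface of
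constant $t$ is zero at early times and tends to zero at late times. Hence \eqref{green}
vanishes for every $\delta g_{ab}$, and $O\chi=0$.

\result{1}{About a stable solution of a local action with finitely many fields, an
exponentially decaying perturbation carries no stress-energy.}

The matter fields of \cite{AC,CACH} are the labels $X^A_\x$ of the various components. About
a static, comoving state $X_\x^A=x^A$ the coefficients of $L$ and $O$ are independent of
time. So $\partial_t\chi$ is a solution whenever $\chi$ is, and its components are
$-\delta u_\x^A$. If these velocities decay exponentially, stability forces
$\partial_t\delta T^{ab}=0$. This excludes damped shear and sound waves, even though terms of
Navier--Stokes form may appear in the equations. Doubled actions escape because their second
set of fields is anti-damped and is removed by a condition at the final time. We take a
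different way out.

\section{A closed system with irreversible dynamics}

\subsection{Attaching strings to the matter space}

Let $y^\alpha$ be a finite set of internal variables, such as reaction extents or the
components of a relaxed metric. Collect them with the displacements into
$q^i=(y^\alpha,H_\x^A)$. Give the space of the $q^i$ a positive-definite metric $G_{ij}(y)$,
with norm $|\cdot|$. To each fluid element we attach a string in this space. The string is
described by $\phi^i(x,z)$ and a momentum $\varpi_i(x,z)$, where $z\geq0$, and its endpoint is
\begin{equation}
\phi^i(x,0)=q^i(x)\,.
\end{equation}
The coordinate $z$ labels internal degrees of freedom and is not a direction in spacetime.
With a prime for $\partial_z$, the string Hamiltonian is
\begin{equation}
\Sigma=\frac12\int_0^\infty\big(|\varpi|^2+|\phi'|^2\big)\,dz\,.
\end{equation}
We call a configuration \emph{admissible} if it is smooth and if $\varpi$ and $\phi'$ vanish
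for large $z$, locally uniformly in spacetime. Variations are taken within this class and have
compact support in spacetime.

The central step is the choice of abundances in \eqref{flux}:
\begin{equation}
Y_\s=Y^0_\s(X)+\Sigma\,,\qquad Y_\x=Y_\x^0(X)+N_{\x\alpha}y^\alpha\quad(\x\neq\s)\,.
\label{key}
\end{equation}
The $N_{\x\alpha}$ are constant stoichiometric coefficients. The prescribed functions $Y^0_\x$
play the role of the fixed volume forms of the conservative theory. As in \cite{AC}, the
entropy three-form depends on more than its own labels, but now it depends on the state of the
string.

Finally, introduce a momentum $p^\x_A$ for each unlocked component, and a smooth energy per
reference particle $\eps(h_{AB},c_\x,p_A^\x,y^\alpha)$. The action is
\begin{equation}
I=\int\!\sqrt{-g}\left\{\frac{R}{16\pi}+n\left[\sum_\x p^\x_A\dot H^A_\x
+\int_0^\infty\!\varpi_i\dot\phi^i\,dz-\eps\right]\right\}d^4x\,,
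\label{action}
\end{equation}
with $c_\x$ given by \eqref{cv} and \eqref{key}. It is real, generally covariant and local in
spacetime. If $\eps$ is even in the momenta, it is also invariant under time reversal. The
fields $g_{ab}$, $X^A$, $p_A^\x$, $\phi^i$ and $\varpi_i$ are varied freely. We write
\begin{equation}
\mu^\x=\frac{\partial\eps}{\partial c_\x}\,,\qquad T=\mu^\s,\qquad
S^{AB}=2\frac{\partial\eps}{\partial h_{AB}}\,,\qquad Q^A=\sum_\x\mu^\x v_\x^A\,,
\end{equation}
and consider solutions with $T>0$.

\subsection{The field equations}

Varying $p_A^\x$ gives
\begin{equation}
v_\x^A=\partial\eps/\partial p^\x_A\,.
\label{vp}
\end{equation}
The interior of the string enters $\eps$ only through $\sigma$, and so contributes
$-nT\delta\Sigma$ to the variation. It therefore obeys Hamilton's equations for $\Sigma$,
multiplied by the $z$-independent factor $T$:
\begin{equation}
\dot\phi=T\varpi\,,\qquad {\cal D}_\tau\varpi=T\,{\cal D}_z\phi'\,.
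\label{string}
\end{equation}
Here ${\cal D}_\tau$ and ${\cal D}_z$ are the covariant derivatives of $G_{ij}$ along the
flow and along the string, and indices are raised with $G^{ij}$. In other words, the string
evolves in the thermal time $\theta$, defined by $\dot\theta=T$ (van Dantzig's thermasy
\cite{vD}).

The integration by parts in $z$ leaves the endpoint term $-nf_i\,\delta q^i$, where
\begin{equation}
f_i=-T\,G_{ij}\phi'^j\big|_{z=0}\,.
\label{fdef}
\end{equation}
The displacement also appears through the terms
$n(p^\x_A\delta\dot H_\x^A+\mu^\x D_A\delta H_\x^A)$, which we integrate by parts using
\eqref{ident}. With $f_i=(f_\alpha,f^\x_A)$, the endpoint equations are
\begin{align}
\dot p^\x_A+D_A\mu^\x+\mu^\x\dot u_A&=-f^\x_A\,,\label{peq}\\
\frac{\partial\eps}{\partial y^\alpha}+\sum_{\x\neq\s}\mu^\x N_{\x\alpha}&=-f_\alpha\,.
\label{yeq}
\end{align}
The left side of \eqref{peq} equals $2u^ae_A^b\nabla_{[a}\mu^\x_{b]}$, where
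$\mu_a^\x=\mu^\x u_a+p_A^\x\psi^A_a$ is the canonical momentum.

Next we vary the metric. The first two terms in the square bracket of \eqref{action} do not
contribute, and neither does $\Sigma$. For the rest we need
\begin{equation}
\delta(\sqrt{-g}\,n)=-\tfrac12\sqrt{-g}\,n\,u^au^b\delta g_{ab}\,,\qquad
\delta h_{AB}=e^a_Ae^b_B\delta g_{ab}\,,\qquad
\delta e_A^c=u^c\,u^ae_A^b\delta g_{ab}\,.
\end{equation}
The last of these gives $\delta c_\x=-v_\x^Au^ae^b_A\delta g_{ab}$. We obtain Einstein's
equations with
\begin{equation}
T^{ab}=n\big[\eps\,u^au^b+Q^A(u^ae_A^b+e_A^au^b)-S^{AB}e_A^ae_B^b\big]\,.
\label{Tab}
\end{equation}

It remains to vary the labels. All matter fields are spacetime scalars. Once the other matter
equations hold, diffeomorphism invariance equates $\nabla_aT^a{}_b$, up to sign, with the
Euler--Lagrange expression of $X^A$ contracted with $\psi^A_b$. The three $\psi^A_b$ are
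independent, so the label equation is equivalent to
\begin{equation}
\nabla_aT^{ab}=0\,.
\label{cons}
\end{equation}

\subsection{Deriving the second law}

The string equations are nonlinear, but they share a standard property of two-dimensional
sigma models \cite{Pohl}. Define $a_\pm=\varpi\pm\phi'$. The connection is torsion free, so
${\cal D}_\tau\phi'={\cal D}_z\dot\phi=T{\cal D}_z\varpi$. Together with \eqref{string} this
gives ${\cal D}_\tau a_\pm=\pm T{\cal D}_za_\pm$, and hence
\begin{equation}
(\partial_\theta\mp\partial_z)\,|a_\pm|^2=0
\label{transport}
\end{equation}
on each worldline. Thus $a_+$ is an incoming wave and $a_-$ an outgoing one, and neither is
scattered into the other along the string. The Hamiltonian splits as
$\Sigma=\Sigma_++\Sigma_-$, with
\begin{equation}
\Sigma_\pm=\frac14\int_0^\infty|a_\pm|^2dz\,,\qquad
\dot\Sigma_\pm=\mp\frac T4|a_\pm|^2_{z=0}\,.
\label{split}
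\end{equation}
Since $\Gamma_\s=n\dot\Sigma$, \emph{every} admissible solution satisfies
\begin{equation}
\nabla_a\big(s^a-\Sigma_+nu^a\big)=\frac{nT}{4}|a_-|^2_{z=0}\ \geq0\,.
\label{Hthm}
\end{equation}

The term $\Sigma_+$ is a transient. It is non-negative and non-increasing, and
\eqref{transport} gives $|a_+|^2(\theta,z)=|a_+|^2(0,z+\theta)$. If the initial incoming wave
is confined to $z\leq z_0$, it has vanished identically by $\theta=z_0$. From then on
$\phi'=-\varpi=-\dot\phi/T$ and $a_-=2\dot\phi/T$. Equations \eqref{fdef} and \eqref{split}
become
\begin{equation}
f_i=G_{ij}\dot q^j,\qquad T\,\Gamma_\s=n\,G_{ij}\dot q^i\dot q^j\geq0\,,\qquad
\Gamma_\x=nN_{\x\alpha}\dot y^\alpha\quad(\x\neq\s)\,.
\label{closed}
\end{equation}
The string has disappeared from the problem. Its metric has become the Onsager resistance
matrix, which is automatically symmetric. As $\dot q=(\dot y,v)$ and the block
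$G_{\alpha\beta}$ is invertible, \eqref{vp} and \eqref{yeq} determine $\dot q$ algebraically.
Equations \eqref{vp}, \eqref{peq}, \eqref{yeq}, \eqref{cons} and \eqref{closed}, together with
Einstein's equations, are therefore a closed local system for $(g_{ab},X^A,c_\x,p^\x_A,y^\alpha)$.
We call it the \emph{reduced system}.

No solutions of the reduced system are missed. Take a smooth one, defined on both sides of a
compact spacelike slice that serves as matter space. Integrate $\dot\theta=T$ and
$\dot H_\x^A=v_\x^A$ from zero on the slice, and write $q=\bar q(\theta,X)$. By smoothly
reparametrising $\theta<0$, make $\bar q$ independent of $\theta$ below some small negative
value. This changes nothing in the future of the slice. There we set
\begin{equation}
\phi(x,z)=\bar q(\theta-z,X)\,,\qquad \varpi=-\phi'\,.
\end{equation}
This configuration is admissible, solves \eqref{string} with $a_+=0$, and has
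$T\dot\Sigma=|\dot q|^2$. The fluxes \eqref{flux} then have the same spatial parts and
divergences as those of the given solution. The two sets of $c_\x$ can therefore differ only
by functions of $X^A$, which we absorb in $Y^0_\x$. All field equations of \eqref{action} now
hold.

\result{2}{Every admissible stationary point of \eqref{action} with $T>0$ obeys
\eqref{Hthm}. After a finite lapse of thermal time on each worldline, or from the start if
$a_+=0$ initially, it solves the reduced system exactly, and $\nabla_as^a\geq0$. Conversely,
every smooth solution of the reduced system as above is, to the future of its initial slice, a
stationary point of \eqref{action} for suitable $Y_\x^0$.}

The arrow of time has the same origin as in radiation theory. A finitely excited string has
only a finite amount to deliver, but it can absorb without limit. This is also how Result~1 is
avoided: when a fluid perturbation decays, its imprint on the string does not.

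\subsection{Causality and the initial-value problem}
\label{ivp}

We now treat $U=(\psi^A_a,c_\x,p^\x_A,y^\alpha)$ as independent unknowns. For any increment
$\delta U$ at fixed metric, the twelve components of $\delta\psi^A_a$ are equivalent to
\begin{equation}
w^A=-u^a\delta\psi^A_a=\psi^A_a\delta u^a,\qquad
E^B{}_A=-e_A^a\delta\psi^B_a=\psi^B_a\delta e^a_A\,,
\end{equation}
and $\delta h_{AB}=E_{AB}+E_{BA}$. For a function $\lambda$ of the state, to be chosen later,
define
\begin{equation}
\PP^{AB}=\delta S^{AB}+S^{AC}E^B{}_C+\lambda\,(h^{AB}\tr E-E^{AB})\,.
\end{equation}
Square brackets will indicate that the increment is a covariant derivative, so that
$w_A[D_0]=\dot u_A$. The evolution equations are
\begin{subequations}
\label{sys}
\begin{align}
E_{BA}[D_0]-w_B[D_A]&=0\,,\label{sa}\\
\dot c_\x+v^A_\x w_A[D_0]+D_Av_\x^A&=\Gamma_\x/n\,,\label{sb}\\
\dot p_A^\x+\mu^\x w_A[D_0]+D_A\mu^\x&=-f_A^\x\,,\label{sc}\\
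(\eps h^{AB}-S^{AB})w_A[D_0]+\dot Q^B+2Q^Aw^B[D_A]-\PP^{AB}[D_A]&=0\,,\label{sd}
\end{align}
\end{subequations}
together with the equation for $\dot y^\alpha$. All right-hand sides are algebraic in the
state. Equation \eqref{sa} says that $u^a\nabla_{[a}\psi^B_{b]}=0$, and \eqref{sb} is the
divergence of \eqref{flux}. To obtain \eqref{sd}, use \eqref{ident} to write
\begin{equation}
\frac1n\nabla_aT^{ab}=D_0(\eps u^b+Q^Ce_C^b)+(D_A+\dot u_A)(Q^Au^b-S^{AC}e^b_C)\,,
\label{divT}
\end{equation}
contract with $\psi^B_b$, and use \eqref{sa}. The term in $\lambda$ may be added because it
is proportional to $(d\psi^A)(e_A,e_C)$, which vanishes. This use of a null Lagrangian is
familiar from elasticity \cite{Daf}.

Take a second increment $\delta'U$. Multiply \eqref{sa}--\eqref{sd} by $\PP^{AB}[\delta']$,
$\delta'\mu^\x$, $\delta'v_\x^A$ and $w_B[\delta']$, respectively. Multiply the equation for
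$\dot y^\alpha$ by $\delta'(\partial\eps/\partial y^\alpha)$, and add everything. The derivative
terms combine into
\begin{equation}
K^0(\delta'U,D_0U)+K^A(\delta'U,D_AU)\,,
\end{equation}
where $K^0$ and $K^A$ are the \emph{symmetric} bilinear forms with diagonal values
\begin{align}
K^0={}&\delta^2\eps+S^{AC}E^B{}_AE_{BC}+\lambda\big[(\tr E)^2-\tr E^2\big]
+(\eps h^{AB}-S^{AB})w_Aw_B+2w_A\delta Q^A,\label{K0}\\
K^A={}&-2\PP^{AB}w_B+2\sum_\x\delta\mu^\x\delta v_\x^A+2Q^Aw^Bw_B\,.\label{KA}
\end{align}
Here $\delta^2\eps$ is the Hessian of $\eps(h,c,p,y)$ evaluated on the increment. The cross
term $2w_A\delta Q^A$ comes in equal parts from $\dot Q^B$ in \eqref{sd} and from the
acceleration terms in \eqref{sb} and \eqref{sc}.

We call a state \emph{causal} if $T>0$ and, for some $\lambda$,
\begin{equation}
K^0>\big(h_{AB}K^AK^B\big)^{1/2}
\label{crit}
\end{equation}
for every non-zero increment that has $\delta y^\alpha=0$, and $\delta c_\x=0$ for the locked
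components. This condition is open in the state and convex in $\lambda$. A partition of unity
therefore gives a smooth $\lambda$ on the set of causal states.

The variables that we held fixed obey ordinary differential equations along $u^a$. Adding
$C\delta'y^\alpha$ and $C\delta'c_\x$ to their multipliers adds $C$ times the sum of their
squared increments to $K^0$, and leaves $K^A$ unchanged. By compactness of the unit sphere of
increments, a large $C$ extends \eqref{crit} to all non-zero increments, uniformly on any
compact set of causal states. Then $K^0$ is non-degenerate, so the multipliers are independent
and the symmetrised system is equivalent to \eqref{sys}. Moreover,
$(K^0u^a+K^Ae_A^a)\xi_a$ is positive definite for every timelike or null covector with
$u^a\xi_a>0$. The matter equations are thus symmetric hyperbolic with respect to every
spacelike surface.

In harmonic coordinates Einstein's equations are symmetric hyperbolic in $(g,\partial g)$
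\cite{FM}. The source \eqref{Tab} is algebraic in $(U,g)$, and \eqref{sys} contains
$\partial g$ only algebraically. The combined principal part is therefore block diagonal. We
may apply Kato's theorem \cite{Kato}: a quasilinear symmetric hyperbolic system in three space
dimensions, with smooth coefficients and $H^k$ data ($k>5/2$) whose values lie in a compact
subset of the region of hyperbolicity, has a unique local $H^k$ solution that depends
continuously on the data. The solution is smooth if the data are.

We must check that this solution solves the original problem. Suppose that the pull-back of
$d\psi^A$ to the initial slice vanishes. Equation \eqref{sa} states that $i_ud\psi^A=0$, which
implies ${\cal L}_ud\psi^A=0$. Hence $d\psi^A=0$ everywhere, the labels exist, and the term in
$\lambda$ drops out. The spatial part of \eqref{cons} then holds. For the remaining part,
\eqref{divT}, \eqref{sys}, \eqref{yeq} and \eqref{closed} give
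\begin{align}
-\frac{u_b}{n}\nabla_aT^{ab}&=\dot\eps-S^{AB}w_B[D_A]+D_AQ^A+2Q^A\dot u_A\nonumber\\
&=\sum_\x\Big(\frac{\mu^\x\Gamma_\x}{n}-f^\x_Av_\x^A\Big)
+\frac{\partial\eps}{\partial y^\alpha}\dot y^\alpha=\frac{T\Gamma_\s}{n}-f_i\dot q^i=0\,.
\end{align}
Since $T^{ab}$ is conserved, the harmonic condition propagates as usual. Finally, positivity
of the symmetriser on timelike and null covectors gives the standard energy estimate for the
difference of two solutions inside a past light cone.

\result{3}{Let $(U,g,\partial g)$ be $H^k$ data, $k\geq4$, on a spacelike three-torus. Suppose
that they satisfy the Einstein constraints and the harmonic condition, that the pull-backs of
the $\psi^A$ are closed, and that every state is causal. Then the reduced system has a unique
local solution in this gauge. The solution depends continuously on the data, and no signal
leaves the light cone.}

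By Result~2, smooth data of this kind also give stationary points of the action.

\subsection{Heat and viscosity: Recovering Navier--Stokes}

As a first example, consider matter and heat. Suppose that we are given an equilibrium energy
$\eps_0(n,\sigma)$, and any smooth positive shear viscosity $\eta$, bulk viscosity $\zeta$ and
conductivity $\kappa$, all functions of $(n,\sigma)$. Define
\begin{equation}
T_0=\partial_\sigma\eps_0>0\,,\qquad P_0=n^2\partial_n\eps_0\,,\qquad \hh=\eps_0+P_0/n\,.
\end{equation}
As internal variables we take a relaxed metric $k_{AB}$, as in Eckart's anelasticity
\cite{Eck} and its descendants \cite{PRFD,Boy}, and a relaxed entropy $b$. Let
$\nu=(\det k_{AB})^{-1/2}$, $\hat k=\nu^{2/3}k$ and $\hat h=n^{2/3}h$, with lower indices
understood. We choose
\begin{align}
G={}&\frac1\nu\Big\{\frac\eta2\tr\big[(\hat k^{-1}d\hat k)^2\big]+\zeta(d\ln\nu)^2+\gamma\,db^2\Big\}
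+\frac{\nu T_0}{\kappa}k_{AB}\,dH^AdH^B,\label{G}\\
\eps={}&\eps_0+\frac{M_\eta}2\big[\tr(\hat k^{-1}\hat h)-3\big]+\frac{M_\zeta}2\ln^2\frac n\nu
+\frac{M_\gamma}2(\sigma-b)^2+\frac{M_\kappa}2h^{AB}p_Ap_B\,.\label{eos}
\end{align}
The moduli $M$ and the auxiliary coefficient $\gamma$ are positive functions of $(n,\sigma)$.
In \eqref{G}, all coefficients are evaluated at $(\nu,b)$. This is how the resistance acquires
its dependence on density and temperature while remaining a function of $y$ alone. The
equilibrium states are $k=h$, $b=\sigma$, $p=0$.

Equations \eqref{peq} and \eqref{yeq} become, exactly,
\begin{gather}
D_0\hat k=\frac{\nu M_\eta}{\eta}\Big[\hat h-\frac13\tr(\hat k^{-1}\hat h)\,\hat k\Big],\qquad
\frac{\dot\nu}{\nu}=\frac{\nu M_\zeta}{\zeta}\ln\frac n\nu\,,\qquad
\dot b=\frac{\nu M_\gamma}{\gamma}(\sigma-b)\,,\nonumber\\
\dot p_A+D_AT+T\dot u_A=-\frac{\nu T_0}{\kappa}k_{AB}v^B,\qquad v^A=M_\kappa p^A.
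\end{gather}
To identify the transport coefficients, we linearise about a uniform equilibrium in flat
spacetime and use Cartesian components. The shear stress $\pi_{ij}$ is $-nM_\eta$ times the
relative strain $\hat h^{-1}(\hat h-\hat k)$. The bulk stress is $\Pi=nM_\zeta\ln(n/\nu)$, the
heat flux is $nQ_i=nTv_i$, and we set $\vartheta=M_\gamma(\sigma-b)$. With $w_i$ the velocity
perturbation, we find
\begin{gather}
\delta\dot n=-n\,\partial_iw_i\,,\qquad \delta\dot\sigma=-\partial_iv_i\,,\qquad
n(\hh\dot w_i+T\dot v_i)+\partial_i(\delta P_0+\Pi)+\partial_j\pi_{ij}=0\,,\nonumber\\
\tau_\eta\dot\pi_{ij}+\pi_{ij}=-2\eta\,\partial_{\langle i}w_{j\rangle}\,,\qquad
\tau_\zeta\dot\Pi+\Pi=-\zeta\,\partial_iw_i\,,\label{lin}\\
n(\tau_\kappa\dot Q_i+Q_i)=-\kappa\big[\partial_i(\delta T_0+\vartheta)+T\dot w_i\big]\,,\qquad
\tau_\gamma\dot\vartheta+\vartheta=-\frac\gamma n\,\partial_iv_i\,.\nonumber
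\end{gather}
Angular brackets denote the symmetric trace-free part, and
\begin{equation}
\tau_\eta=\frac{\eta}{nM_\eta}\,,\qquad\tau_\zeta=\frac{\zeta}{nM_\zeta}\,,\qquad
\tau_\gamma=\frac{\gamma}{nM_\gamma}\,,\qquad\tau_\kappa=\frac{\kappa}{nTM_\kappa}\,.
\end{equation}
These are the linearised Israel--Stewart equations in the Eckart frame, without heat--stress
couplings and with one extra scalar. The scalar $\vartheta$ affects the heat flux only at third
order in gradients. At first order we have the Navier--Stokes--Fourier laws with the prescribed
coefficients. In particular, shear waves of small wavenumber $\ell$ decay at the rate
$\eta\ell^2/(n\hh)+O(\ell^4)$, which is the behaviour that Result~1 denies to finitely many
fields.

To test \eqref{crit}, define
\begin{equation}
{\sf U}_0=\begin{pmatrix}\partial_nP_0&n\partial_nT_0\\ n\partial_nT_0&\partial_\sigma T_0\end{pmatrix},\quad
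{\sf U}={\sf U}_0+\begin{pmatrix}M_\zeta+\frac43M_\eta&0\\0&M_\gamma\end{pmatrix},\quad
{\sf I}=\begin{pmatrix}\hh&T\\T&1/M_\kappa\end{pmatrix},
\end{equation}
and assume that, as quadratic forms,
\begin{equation}
{\sf U}_0>0\,,\qquad {\sf U}<{\sf I}\,.
\label{cond}
\end{equation}
The first inequality is thermodynamic stability. If the sound speed is subluminal, meaning
that $\partial_nP_0<\hh$, the second holds whenever $M_\eta$, $M_\zeta$ and $M_\kappa$ are small
enough.

At equilibrium, choose $\lambda=P_0/n+M_\eta$. For $\delta y=0$, and in an orthonormal frame,
\eqref{K0} reads
\begin{align}
K^0={}&{\sf U}_0(-\tr E,\delta\sigma)+\big(M_\zeta+\tfrac23M_\eta\big)(\tr E)^2
+M_\gamma\delta\sigma^2\nonumber\\
&+M_\eta\big|E-\tfrac13(\tr E){\bf 1}\big|^2+\sum_i{\sf I}(w_i,\delta v_i)\,,
\end{align}
which is positive definite. For a unit covector $m_A$, the extreme values of $m_AK^A/K^0$ are
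characteristic speeds $V$. They are found by setting $D_0\to-V$ and $D_A\to m_A$ in the
principal part of \eqref{sys}. If $V\neq0$, then $E_{BA}=-w_Bm_A/V$ and
$\delta\sigma=m_A\delta v^A/V$. The longitudinal and transverse parts of \eqref{sc} and
\eqref{sd} give, respectively,
\begin{equation}
\det({\sf U}-V^2{\sf I})=0\,,\qquad \det\big[{\rm diag}(M_\eta,0)-V^2{\sf I}\big]=0\,.
\label{speeds}
\end{equation}
Since $0\leq{\rm diag}(M_\eta,0)<{\sf U}<{\sf I}$, all speeds satisfy $|V|<1$. This proves
\eqref{crit} at equilibrium, and hence on an open set of nonlinear states around it.

Stability follows by an energy argument of the Hiscock--Lindblom type \cite{HL}. Equations
\eqref{lin} imply
\begin{equation}
\partial_t{\cal E}+\partial_i{\cal F}_i=-\frac{\pi_{ij}\pi_{ij}}{2n\eta}-\frac{\Pi^2}{n\zeta}
-\frac{nTv_iv_i}{\kappa}-\frac{n\vartheta^2}{\gamma}\,,
\end{equation}
where
\begin{align}
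2{\cal E}&={\sf U}_0(\delta n/n,\delta\sigma)+\sum_i{\sf I}(w_i,v_i)
+\frac{\pi_{ij}\pi_{ij}}{2n^2M_\eta}+\frac{\Pi^2}{n^2M_\zeta}+\frac{\vartheta^2}{M_\gamma}\,,\\
{\cal F}_i&=\big[(\delta P_0+\Pi)w_i+\pi_{ij}w_j\big]/n+(\delta T_0+\vartheta)v_i\,.
\end{align}
The form ${\cal E}$ is positive definite. The extreme values of $m_i{\cal F}_i/{\cal E}$ are
the characteristic speeds of \eqref{lin}, and the non-zero ones again satisfy \eqref{speeds}.
The current $({\cal E},{\cal F}_i)$ is therefore future timelike, and it defines a
non-increasing norm in every inertial frame.

\result{4}{For any thermodynamically stable equation of state with subluminal sound speed,
and any positive $\eta$, $\zeta$ and $\kappa$, the moduli can be chosen to satisfy
\eqref{cond}. The action \eqref{action} with \eqref{G} and \eqref{eos} then has these transport
coefficients. Its uniform equilibria are linearly stable in every inertial frame, and its
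equilibrium states lie in the interior of the set of causal states.}

\subsection{A final example: Causality in every state}

The previous model may cease to be causal far from equilibrium. For a viscous fluid we can
remove this restriction by a better choice of energy. Lock the entropy to the matter, and drop
the last term of \eqref{G}. Assume that, for all $n>0$ and all $\sigma$ in $\mathbb R$ (or in
a half-line unbounded above),
\begin{equation}
T_0>0\,,\qquad \partial_nP_0\geq0\,,\qquad \hh-\partial_nP_0\geq2M\,,
\label{glob}
\end{equation}
for some constant $M>0$. For instance, an ideal gas with rest mass $m_0$ and adiabatic index in
$(1,2]$ satisfies \eqref{glob} with $M=m_0/2$. We take
\begin{equation}
\eps=\eps_0(n,\tilde\sigma)+M\Big[\big(\tfrac13k^{AB}h_{AB}\big)^{1/2}+r^{1/3}-2\Big],\qquad
\tilde\sigma=\sigma+\sqrt{1+(\sigma-b)^2}-1\,,
\label{eos2}
\end{equation}
where $r=n/\nu$ and $k^{AB}$ is the inverse of $k_{AB}$.

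The temperature is always positive, because $\partial\tilde\sigma/\partial\sigma>0$. By the
inequality of the arithmetic and geometric means, the square bracket is at least
$r^{-1/3}+r^{1/3}-2\geq0$, and it vanishes only for $k=h$. Hence $\eps\geq\eps_0(n,\sigma)$,
with equality precisely at equilibrium. To second order \eqref{eos2} agrees with \eqref{eos},
with $M_\eta=M/3$, $M_\zeta=2M/9$ and $M_\gamma=T_0$. The viscosities are therefore still the
arbitrary functions $\eta$ and $\zeta$.

In \eqref{crit} we may now hold $\sigma$, $b$ and $k$ fixed, so that only $E$ and $w$ vary.
The forms $K^0$ and $K^A$ are linear in the pair $(\eps,\lambda)$. We split the energy as
\begin{equation}
\eps=\eps_1(n)+\frac{M}{\sqrt3}\,\big(k^{AB}h_{AB}\big)^{1/2},\qquad
\eps_1=\eps_0(n,\tilde\sigma)-2M+Mr^{1/3},
\end{equation}
and treat the two pieces separately, in an orthonormal frame.

For the first piece, let $P_1=n^2\partial_n\eps_1$ and $\hh_1=\eps_1+P_1/n$, and choose
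$\lambda=P_1/n$. Then $S^{AB}=-(P_1/n)h^{AB}$ and $\PP^{AB}=\partial_nP_1(\tr E)h^{AB}$, so
\begin{equation}
K^0=\partial_nP_1(\tr E)^2+\hh_1|w|^2,\qquad m_AK^A=-2\,\partial_nP_1(\tr E)\,(m\cdot w)\,.
\end{equation}
We have $\partial_nP_1=\partial_nP_0+\frac49Mr^{1/3}$ and $\hh_1=\hh-2M+\frac43Mr^{1/3}$, with
$P_0$ and $\hh$ evaluated at $\tilde\sigma$. By \eqref{glob}, $0<\partial_nP_1<\hh_1$. This piece
therefore satisfies $K^0\geq m_AK^A$, with equality only if $\tr E=0$ and $w=0$.

For the second piece, choose $\lambda=0$ and write $k^{AB}=\sum_IF^A_IF^B_I$, where $F$ is an
invertible matrix with columns $F_I$. Up to the factor $M/\sqrt3$, the energy is the Frobenius
norm $|F|$, and $S=FF^T/|F|$. The increment $E$ acts as $\delta F=EF$. The pairing
$\PP^{AB}E'_{BA}$ is the Hessian of the norm, which is
$\langle(EF)^\perp,(E'F)^\perp\rangle/|F|$. Here $\perp$ removes the component along $F$.
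Hence
\begin{equation}
|F|\,K^0=|(EF)^\perp|^2+\sum_I|w\times F_I|^2,\qquad
|F|\,m_AK^A=-2\big\langle(EF)^\perp,(wm^TF)^\perp\big\rangle\,.
\end{equation}
Subtracting a multiple of $F$ does not change the projection, so
\begin{equation}
|(wm^TF)^\perp|^2\leq|wm^TF-(m\cdot w)F|^2=\sum_I|m\times(w\times F_I)|^2\leq\sum_I|w\times F_I|^2.
\end{equation}
The Cauchy--Schwarz inequality now gives $K^0\geq m_AK^A$ for this piece as well.

Equality in the sum would require $w=0$ and $\tr E=0$ from the first piece, and then
$(EF)^\perp=0$ from the second. The last condition makes $E$ a multiple of the identity, so
$E=0$. Thus \eqref{crit} holds, and we have used no restriction on $h$, $k$, $\sigma$ or $b$.

\result{5}{For any equation of state obeying \eqref{glob}, and any positive $\eta$ and
$\zeta$, every state of the viscous fluid \eqref{eos2} is causal. Result~3 then applies with
no bound on the viscous stresses or on the departure from equilibrium, and the second law holds
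exactly.}

\section{Discussion and outlook}

We have shown that the programme begun in \cite{AC} can be carried through, once the heat
bath is made explicit and its Hamiltonian is identified with the entropy. To our knowledge,
\eqref{action} is the first ordinary action for a viscous, heat-conducting relativistic fluid
from which the nonlinear second law and a causal, well-posed Einstein--matter system both
follow.

\subsection{What remains to be done}

The limits of these results should be kept in mind. Existence is local in time, and we have
proved it only for $a_+=0$. Causality in every state does not prevent shocks from forming.
Result~5 covers neither heat conduction nor massless gases, which violate \eqref{glob}. It
also ties the two relaxation times to the viscosities through the single constant $M$. With
heat conduction, causality is established where \eqref{crit} holds, which includes a
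neighbourhood of equilibrium.

Two structural features also deserve attention. The resistance depends on the relaxed
variables $(\nu,b)$, not on the instantaneous $(n,\sigma)$, and this is the source of the extra
scalar in \eqref{lin}. In addition, the momentum equation \eqref{peq} involves the reference
velocity, as in \cite{PRFD}, whereas Carter's form involves each component's own flux. The
difference is a term proportional to $v_\x^Ae_A^a\nabla_{[a}\mu^\x_{b]}$, which is of second
order about a uniform equilibrium. It may matter for superfluids with large relative flows.

\subsection{Towards fluctuations}

We end with a formal observation, which is not part of what we have proved. When an incoming
wave is present, \eqref{fdef} gives $f_i=G_{ij}(\dot q^j-Ta_+^j)$ at $z=0$. If incoming waves
are weighted by $e^{-\Sigma_+}$, then $a_+$ is white noise in thermal time, with covariance
$2G^{ij}\delta(\theta-\theta')$. In proper time $\tau$ the random force has covariance
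$2TG_{ij}\delta(\tau-\tau')$. This is the fluctuation--dissipation relation at the local,
evolving temperature, and it comes from an ensemble that makes no reference to that
temperature. Making the argument precise could connect the present action with the
Schwinger--Keldysh theories.

\begin{thebibliography}{99}
\bibitem{AC} N. Andersson and G. L. Comer, Class. Quantum Grav. {\bf 32}, 075008 (2015); arXiv:1306.3345.
\bibitem{CAC} T. Celora, N. Andersson and G. L. Comer, arXiv:2008.00945.
\bibitem{CACH} G. L. Comer, N. Andersson, T. Celora and I. Hawke, arXiv:2606.17686.
\bibitem{GTS} C. R. Galley, D. Tsang and L. C. Stein, arXiv:1412.3082.
\bibitem{CGL} M. Crossley, P. Glorioso and H. Liu, JHEP {\bf 09}, 095 (2017).
\bibitem{HLR} F. M. Haehl, R. Loganayagam and M. Rangamani, arXiv:1803.11155.
\bibitem{JK} A. Jain and P. Kovtun, arXiv:2309.00511.
\bibitem{GL} P. Glorioso and H. Liu, arXiv:1612.07705.
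\bibitem{GBY} F. Gay-Balmaz and H. Yoshimura, J. Geom. Phys. {\bf 111}, 194 (2017);
B. Manach-P\'erennou and F. Gay-Balmaz, arXiv:2604.03801.
\bibitem{PRFD} I. Peshkov, E. Romenski, F. Fambri and M. Dumbser, arXiv:1910.02687.
\bibitem{Lamb} H. Lamb, Proc. London Math. Soc. {\bf 32}, 208 (1900).
\bibitem{FS} A. Figotin and J. H. Schenker, arXiv:math-ph/0608003.
\bibitem{ENPW} S. Endlich, A. Nicolis, R. A. Porto and J. Wang, Phys. Rev. D {\bf 88}, 105001 (2013).
\bibitem{BRS} A. Besharat, J. Radkovski and S. Sibiryakov, arXiv:2308.08695.
\bibitem{BLR} A. Besharat, L. Lehner and J. Radkovski, arXiv:2602.13431.
\bibitem{MPZ} A. Mielke, M. A. Peletier and J. Zimmer, arXiv:2404.09284.
\bibitem{Cord} I. Cordeiro, E. Speranza, F. S. Bemfica, M. M. Disconzi and J. Noronha, arXiv:2607.05639.
\bibitem{IS} W. Israel and J. M. Stewart, Ann. Phys. {\bf 118}, 341 (1979).
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. X {\bf 12}, 021044 (2022).
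\bibitem{BR} G. Boillat and T. Ruggeri, J. Math. Phys. {\bf 40}, 6399 (1999).
\bibitem{Gav} L. Gavassino, arXiv:2501.12543.
\bibitem{Taub} A. H. Taub, Phys. Rev. {\bf 94}, 1468 (1954).
\bibitem{Carter} B. Carter, in {\it Relativistic Fluid Dynamics}, Lecture Notes in Mathematics {\bf 1385} (Springer, 1989).
\bibitem{Biot} M. A. Biot, J. Appl. Phys. {\bf 27}, 240 (1956).
\bibitem{Bauer} P. S. Bauer, Proc. Natl. Acad. Sci. USA {\bf 17}, 311 (1931);
H. Bateman, Phys. Rev. {\bf 38}, 815 (1931).
\bibitem{vD} D. van Dantzig, Physica {\bf 6}, 673 (1939).
\bibitem{Pohl} K. Pohlmeyer, Commun. Math. Phys. {\bf 46}, 207 (1976).
\bibitem{Daf} C. M. Dafermos, {\it Hyperbolic Conservation Laws in Continuum Physics} (Springer, 2016);
R. Beig and B. G. Schmidt, Class. Quantum Grav. {\bf 20}, 889 (2003).
\bibitem{FM} A. E. Fischer and J. E. Marsden, Commun. Math. Phys. {\bf 28}, 1 (1972).
\bibitem{Kato} T. Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).
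\bibitem{Eck} C. Eckart, Phys. Rev. {\bf 73}, 373 (1948).
\bibitem{Boy} M. Fukuma and Y. Sakatani, Phys. Rev. E {\bf 84}, 026316 (2011);
S. Boyaval, ESAIM: M2AN {\bf 55}, 807 (2021).
\bibitem{HL} W. A. Hiscock and L. Lindblom, Ann. Phys. {\bf 151}, 466 (1983).
\end{thebibliography}

\end{document}
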